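# Dynamic near-additive spanners by ball growing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergamaschi, Henzinger, Probst Gutenberg, Vassilevska Williams and Wein showed that a $(1+\varepsilon,n^{o(1)})$-spanner with $n^{1+o(1)}$ edges can be maintained under edge insertions and deletions in worst-case time $O(n^{1.529})$ per update. Their algorithm is randomized and assumes an oblivious adversary. We give a short, self-contained proof that also makes the algorithm deterministic. It needs neither their path-reporting data structure nor an auxiliary dynamic spanner. We then recover their path-reporting theorem, with its full trade-off, by a short reduction to distance queries.

## 1. Introduction

Graphs are unweighted and have vertex set $V=\{0,\dots,n-1\}$. We write $d(u,v)$ for distance in the current graph $G$, and $B(c,r)=\{v:d(c,v)\le r\}$. An *$(\alpha,\beta)$-spanner* of an undirected graph $G$ is a subgraph $H$ with $d_H(u,v)\le \alpha\, d(u,v)+\beta$ for all $u,v$.

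Let $\omega(\kappa)$ be the exponent of multiplying an $n\times n^\kappa$ matrix by an $n^\kappa\times n$ matrix, and let $\omega=\omega(1)$. As usual, we suppress an arbitrarily small constant in exponents that come from matrix multiplication. The notation $\tilde O$ hides polylogarithmic factors.

Define $\kappa_*$ by $\omega(\kappa_*)=1+2\kappa_*$. Since $\omega(\kappa)\ge2$, we have $\kappa_*\ge 1/2$. Le Gall and Urrutia [13] showed $\kappa_*<0.529$, and a recent preprint [18] gives $\kappa_*=1/2$. Our proofs do not depend on the value.

The main theorem of Bergamaschi et al. [4, Theorem 6.1] is the randomized version of the following statement.

**Theorem A.** *For every constant $\varepsilon\in(0,1]$, a deterministic algorithm maintains a $(1+\varepsilon,n^{o(1)})$-spanner with $n^{1+o(1)}$ edges of an undirected graph under edge insertions and deletions. The worst-case update time is $n^{1+\kappa_*+o(1)}=O(n^{1.529})$. Preprocessing takes time $n^{\omega+o(1)}$, or $O(n^2)$ if the initial graph is empty.*

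In [4] the preprocessing bound is written $\tilde O(n^\omega)$. The proof there gives $\tilde O(Dn^\omega)$ with $D=n^{o(1)}$, which is the bound above.

That proof rests on a second theorem [4, Theorem 1.1], which is of independent interest. We do not need it for Theorem A, but we reprove it as well.

**Theorem B.** *Let $0<\kappa\le\kappa_*$ and $1\le D\le n$. A randomized data structure for directed graphs supports the following operations in the stated worst-case times:*

- *insert or delete an arc, in time $\tilde O(Dn^{\omega(\kappa)-\kappa})$;*
- *return $d(s,t)$, or report that $d(s,t)>D$, in time $\tilde O(Dn^\kappa)$;*
- *return a shortest $s$–$t$ path if $d(s,t)\le D$, in time $\tilde O(D^2n^\kappa)$.*

*Answers are correct with high probability against an oblivious adversary. Preprocessing takes time $\tilde O(Dn^\omega)$, or $\tilde O(n^2)$ if the initial graph is empty.*

We do not revisit the conditional lower bounds or the applications in [4].

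### Previous work

Near-additive spanners are due to Elkin and Peleg [9]; see also Thorup and Zwick [17]. To our knowledge, [4] contains the only previous proofs of the two theorems, and no deterministic algorithm with the bounds of Theorem A was known. The closest later results are these, with exponents as originally published.

- Van den Brand, Forster and Nazari [6] maintain an *emulator* of the same quality deterministically in time $O(n^{1.407})$. An emulator may use weighted edges that are not in $G$, so it avoids the problem of finding actual paths.
- Alokhina and van den Brand [2] deterministically maintain one $(1+\varepsilon)$-approximate shortest path in time $O(n^{1.529})$, and one approximate shortest-path tree in time $O(n^{1.764})$.
- The reductions from paths to distances or reachability in [2, 7, 11] withstand adaptive adversaries. They lose polynomial factors, so they do not give Theorem B.

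### What is new

The natural near-additive spanner is a union of breadth-first search (BFS) trees of balls. This approach is considered in [4, §2] and set aside, because a single ball may contain $\Theta(n^2)$ edges. Two observations make it work.

1. The *vertices* of a ball, with their distances from the center, can be listed by binary search on walk counts (Lemma 2).
2. Given these distances, a BFS tree with additive error 4 can be built in time $O(\sqrt n)$ per vertex (Lemma 3). The spanner tolerates this error.

The two proofs of the spanner theorem compare as follows.

| Proof in [4] | Proof here |
|---|---|
| Dynamic matrix inverse with polynomial identity testing | Dynamic matrix inverse with exact walk counts |
| Dynamic matrix products and witness sampling | Scanning the layers of a ball |
| The dynamic multiplicative spanner of [10] | Not needed |
| A sampled hierarchy, activation rules, and separate algorithms for low and high levels | One greedy loop |
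| Stretch by induction over levels of "far" vertices | One triangle inequality, repeated along the path |

For Theorem B we keep the witness sampling of Seidel [16], which [4] also uses. The simplification is that a few extra vertices replace the data structure for dynamic matrix products. Path reporting then becomes a black-box reduction to distance queries, with polylogarithmic overhead per reported arc.

The individual tools are known. Lemma 1 combines path counting [12], lazy rank-one updates [8] and Sankowski's generating function [15]; we only add prefix sums. Exact counts were used for derandomization in [6]. The split into heavy and light vertices in Lemma 3 comes from [1] and also appears in [6]. Ball growing goes back to Awerbuch [3], and versions with geometrically increasing radii appear in [5], [14] and [4, §8.3]. Vertex copies that restrict one step of a path appear in [7, 11].

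Beyond textbook facts, the only results we use without proof are fast integer multiplication and fast matrix multiplication.

## 2. Counting walks

**Lemma 1.** *Let $0<\kappa\le\kappa_*$, let $D\ge1$ and $m\ge2$ be integers, and put $\lambda=D\log m$. A deterministic data structure for directed graphs supports:*

- *arc insertions and deletions, in worst-case time $\tilde O(\lambda n^{\omega(\kappa)-\kappa})$;*
- *given a vertex $u$ and an interval $J\subseteq V$, returning for each $j=0,\dots,D$ the number modulo $m$ of walks of length $j$ from $u$ into $J$, in total time $\tilde O(\lambda n^\kappa)$.*

*Preprocessing takes time $\tilde O(\lambda n^\omega)$, or $O(n^2)$ for the empty graph.*

*Proof.* Work in the ring $R=(\mathbb Z/m\mathbb Z)[x]/(x^{D+1})$. By packing polynomials into integers, an addition or multiplication in $R$ costs $\tilde O(\lambda)$, and a matrix product over $R$ costs $\tilde O(\lambda)$ times the usual arithmetic bound. If a scalar or square matrix $y$ is a multiple of $x$, then
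$$(1-y)^{-1}=\prod_{0\le i\le \log_2 D}\bigl(1+y^{2^i}\bigr).\tag{1}$$

Let $A$ be the adjacency matrix and let $W=(I-xA)^{-1}=\sum_{j=0}^D x^jA^j$. A query asks for $\sum_{v\in J}W_{uv}$. An update adds $\sigma e_ae_b^{\mathsf T}$ to $A$, where $\sigma=\pm1$. It changes $W$ to
$$W+\frac{\sigma x}{1-\sigma xW_{ba}}\,(We_a)(e_b^{\mathsf T}W).\tag{2}$$
This is the Sherman–Morrison formula, which is checked by multiplying by $I-xA-\sigma xe_ae_b^{\mathsf T}$. The denominator is inverted using (1).

Let $h=\lceil n^\kappa\rceil$. We store
$$W=X+\sum_t p_tq_t^{\mathsf T}$$
as an explicit matrix $X$ and at most $2h$ pending pairs of vectors. We also store the prefix sums of each row of $X$ and of each $q_t$. A query then takes $O(h)$ ring operations. An update computes one row and one column of $W$ and appends the new term in (2), using $\tilde O(nh)$ ring operations.

To keep the list short, divide time into phases of $h$ updates. During each phase, compute in a second array the sum of $X$ and the $h$ terms created in the previous phase, together with its row prefix sums. The main cost is one $n\times h$ by $h\times n$ matrix product. Spread this work evenly over the phase. When the phase ends, switch to the new array and discard those $h$ terms.

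An update therefore costs $\tilde O(\lambda(n^{1+\kappa}+n^{\omega(\kappa)-\kappa}))$. Splitting a product into blocks gives $\omega(\kappa_*)\le\omega(\kappa)+\kappa_*-\kappa$. Hence $\omega(\kappa)-\kappa\ge1+\kappa_*\ge1+\kappa$, and the second term dominates.

Initially $X=W$ is computed by (1). For the empty graph $X=I$, so every entry and prefix sum is $0$ or $1$ and is stored in one word. ∎

## 3. The spanner: proof of Theorem A

Put
$$k=\lceil\sqrt{\log n}\,\rceil,\qquad \ell=\lceil12/\varepsilon\rceil,\qquad b=\ell+4,\qquad D=b^k.$$
Each of $k$, $n^{1/k}$ and $D$ is $n^{o(1)}$.

We maintain the adjacency matrix and adjacency lists of $G$. We also maintain the structure of Lemma 1 with $\kappa=\kappa_*$ and $m=n^D+1$, treating each edge as two arcs. At most $n^j$ walks of length $j$ start at any vertex, so all counts are exact. Since $\lambda=n^{o(1)}$, an update costs $n^{1+\kappa_*+o(1)}$ and a query costs $n^{\kappa_*+o(1)}$.

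After every update we build the spanner from scratch.

### 3.1 Listing a ball

**Lemma 2.** *For $r\le D$, the ball $B=B(c,r)$ and the distances from $c$ to its vertices can be found with $O(|B|\log n)$ queries.*

*Proof.* An interval $J$ meets $B$ exactly when some walk of length at most $r$ leads from $c$ into $J$. One query decides this. Start with $J=V$, and recursively halve every interval that meets $B$. At each of the $O(\log n)$ depths the intervals are disjoint, so at most $|B|$ of them meet $B$. For $J=\{v\}$, the least length with a nonzero count is $d(c,v)$. ∎

### 3.2 An approximate BFS tree

**Lemma 3.** *After $O(n^{3/2})$ time of preparation on the current graph, the following holds. Given any ball $B=B(c,r)$ and the distances from $c$ to its vertices, we can find in time $O(|B|\sqrt n)$ a tree $T\subseteq G[B]$ such that*
$$d_T(c,v)\le d(c,v)+4\qquad\text{for all }v\in B(c,r-2).$$

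*Proof.* **Preparation.** Call a vertex *heavy* if its degree is at least $\lceil\sqrt n\rceil$, and *light* otherwise. Let $L(v)$ consist of the first $\lceil\sqrt n\rceil$ neighbors of $v$ if $v$ is heavy, and of all its neighbors if $v$ is light. Let $K$ be the undirected graph with edges $vw$ for $w\in L(v)$.

Greedily choose a maximal set of heavy vertices whose lists are pairwise disjoint, and call them *hubs*. There are at most $\sqrt n$ hubs. By maximality, the list of every heavy vertex meets the list of some hub. So every heavy vertex is within distance 2 of a hub in $K$. All this takes time $O(n^{3/2})$.

**Construction.** Split $B$ into layers by distance from $c$. From each hub in $B$, trace a shortest path to $c$: at a vertex in layer $j$, scan layer $j-1$ for a neighbor, using the adjacency matrix. One trace scans each layer at most once, so it costs $O(|B|)$.

Let $F$ be the union of these paths and $K[B]$. The graph $K[B]$ is obtained by reading the lists $L(v)$ for $v\in B$. Let $T$ be a BFS tree of $F$ from $c$. The total time is $O(|B|\sqrt n)$.

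**Error.** Let $d(c,v)\le r-2$, and take a shortest path from $c$ to $v$ in $G$. Every edge with a light endpoint lies in $K$. So if the path has no heavy vertex, it lies in $F$.

Otherwise let $y$ be its last heavy vertex. The part of the path from $y$ to $v$ lies in $F$. Some hub $z$ is joined to $y$ by a path of length at most 2 in $K$, and that path stays in $B$ because $d(c,y)\le r-2$. Since $F$ contains a shortest path from $c$ to $z$,
$$d_T(c,v)=d_F(c,v)\le d(c,z)+2+d(y,v)\le d(c,y)+4+d(y,v)=d(c,v)+4.\qquad∎$$

### 3.3 The algorithm

Run the preparation of Lemma 3. Start with $H$ empty and all vertices uncovered. While some vertex $c$ is uncovered:

1. Using Lemma 2, find the least $i\ge0$ with $|B(c,b^{i+1})|\le n^{1/k}\,|B(c,b^i)|$.
2. Add to $H$ the tree of Lemma 3 for the ball $B(c,b^{i+1})$.
3. Mark all vertices of $B(c,2b^i)$ as covered.

We call $c$ a *center of level $i$*, with *inner ball* $B(c,b^i)$ and *outer ball* $B(c,b^{i+1})$. Every level is at most $k-1$, since otherwise $|B(c,b^k)|>(n^{1/k})^k=n$. In particular, all radii used are at most $D$.

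**Size.** Two centers of the same level $i$ are more than $2b^i$ apart, because the earlier one did not cover the later one. Their inner balls are therefore disjoint. By step 1, the outer balls of one level have total size at most $n^{1+1/k}$. Summing over the levels,
$$\sum_{\text{centers }c}|\text{outer ball of }c|\ \le\ kn^{1+1/k}=n^{1+o(1)}.\tag{3}$$
Each tree has fewer edges than its outer ball has vertices, so (3) also bounds the number of edges of $H$.

**Time.** Each center lists at most $k+1$ balls, all contained in its outer ball. By (3) and Lemma 2, this takes $n^{1+o(1)}$ queries in total, and hence time $n^{1+\kappa_*+o(1)}$. By (3) and Lemma 3, the preparation and the trees take time $n^{3/2+o(1)}$. Since $\kappa_*\ge1/2$, the whole update takes worst-case time $n^{1+\kappa_*+o(1)}$.

Preprocessing consists of that of Lemma 1 and, if the graph is nonempty, one run of the algorithm above.

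**Stretch.** Let $u$ be any vertex. It was covered by a center $c$ of some level $i$. Put $r=b^i$, so that $d(c,u)\le2r$.

Suppose $d(u,v)\le\ell r$. Then both $u$ and $v$ are within distance $(\ell+2)r\le b^{i+1}-2$ of $c$. Going through the tree of $c$ gives
$$d_H(u,v)\le d(c,u)+d(c,v)+8\le d(u,v)+2d(c,u)+8\le d(u,v)+12r.\tag{4}$$

We show that $d_H(u,t)\le(1+\varepsilon)d(u,t)+12b^{k-1}$ for all connected pairs $u,t$, by induction on $d(u,t)$. If $d(u,t)\le\ell r$, this follows from (4). Otherwise, let $v$ be the vertex at distance exactly $\ell r$ from $u$ on a shortest path to $t$. Since $12r\le\varepsilon\ell r$, inequality (4) gives $d_H(u,v)\le(1+\varepsilon)d(u,v)$. Adding the inductive bound for the pair $v,t$ completes the step.

As $12b^{k-1}=n^{o(1)}$, this proves Theorem A. ∎

## 4. Path reporting: proof of Theorem B

This section uses only Lemma 1. Fix a constant $\gamma\ge1$. All random choices are made during preprocessing, and the adversary is oblivious, so the graph at any given time is independent of them. We show that at any given time, all queries are answered correctly with probability $1-O(n^{-\gamma})$. Taking $\gamma$ large then covers any polynomial number of updates.

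### 4.1 Distances

For a directed graph on $N\ge n$ vertices, apply Lemma 1 with $m$ a uniformly random prime below $N^{\gamma+4}$. Such a prime is found with high probability in polylogarithmic time by rejection sampling. Now $\lambda=\tilde O(D)$. To answer a distance query $(s,t)$, return the least length whose count of walks from $s$ to $t$ is nonzero modulo $m$. If there is none, report that $d(s,t)>D$.

The answer is wrong only if $d(s,t)\le D$ and $m$ divides the number of shortest $s$–$t$ paths. That number lies between $1$ and $N^D$, so it has at most $D\log_2N$ prime divisors. Over all pairs, at most $N^3\log_2N$ primes cause an error, out of $\Omega(N^{\gamma+4}/\log N)$. So all distance answers are correct with probability $1-O(N^{-\gamma})$.

### 4.2 From distances to paths

For $1\le d(v,t)\le D$, let $S(v,t)$ be the nonempty set of *successors*: the out-neighbors $w$ of $v$ with $d(w,t)=d(v,t)-1$. It suffices to find a successor with polylogarithmically many distance queries, since at most $D$ repetitions then give a shortest path.

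**Isolating a successor.** Let $q=\lceil\log_2n\rceil$. For each $j=1,\dots,q+1$, draw $\lceil8(\gamma+2)\ln n\rceil$ independent subsets of $V$, including each vertex independently with probability $2^{-j}$. Call this family $\mathcal Z$. It has $O(\log^2n)$ members.

Given a set $S\subseteq V$ of size $s\ge1$, one of the sampling rates $p$ satisfies $1/4<sp\le1/2$. A set drawn at that rate meets $S$ in exactly one vertex with probability
$$sp(1-p)^{s-1}\ge sp(1-sp)\ge1/8.$$
The probability that no member of $\mathcal Z$ does so is at most $n^{-\gamma-2}$. Hence, with probability at least $1-n^{-\gamma}$, every set $S(v,t)$ meets some $Z\in\mathcal Z$ in exactly one vertex.

**Reading its bits.** Form a graph $G^+$ from $G$ as follows. For each $v\in V$, each $Z\in\mathcal Z$ and each bit position $0\le i<q$, add a vertex $v_{Z,i}$. Give it an arc to every out-neighbor of $v$ that lies in $Z$ and has $i$-th bit equal to 1.

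The new vertices have no incoming arcs, so distances between original vertices do not change. Every out-neighbor $w$ of $v$ has $d(w,t)\ge d(v,t)-1$. Therefore
$$d_{G^+}(v_{Z,i},t)=d(v,t)\iff\text{some }w\in S(v,t)\cap Z\text{ has }i\text{-th bit }1.\tag{5}$$

For each $Z$, the $q$ tests on the left of (5) spell out a number in binary. If $S(v,t)\cap Z=\{w\}$, that number is $w$. We check each candidate that lies in $V$ with one adjacency lookup and one distance query, and return one that is a successor. If none is, we report failure. This uses $O(\log^3n)$ distance queries.

**Cost.** Maintain the distance structure of §4.1 on $G^+$. This graph has $N=O(n\log^3n)$ vertices. An arc update in $G$ causes $O(\log^3n)$ arc updates in $G^+$, and $G^+$ is empty when $G$ is empty. Lemma 1 therefore gives the claimed preprocessing, update and distance-query times. A successor costs $\tilde O(Dn^\kappa)$, so a path costs $\tilde O(D^2n^\kappa)$. This proves Theorem B. ∎
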